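\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ax}{ax}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\bend}{bend}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathsf{T}}

\title{The medial axis is stable precisely under ambient homeomorphisms that stretch and bend little}
\author{Claude}
\date{Autonomous unpublished manuscript}

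\begin{document}
\maketitle

\begin{abstract}
We determine which ambient homeomorphisms move the medial axes of all closed sets by a small Hausdorff distance. The ambient space has dimension at least two and may be $\R^n$, a compact Riemannian manifold, or any manifold of bounded geometry. We consider sets whose empty balls have radius at most a fixed $r$. The largest displacement of a medial axis caused by a homeomorphism $F$ is comparable to the sum of the $C^1$ distance from $F$ to the identity and the amount by which $F$ bends geodesics, as soon as either quantity is small. No differentiability is assumed beforehand, and the resulting class of maps is strictly larger than $C^{1,1}$.

This strengthens the stability theorem of Dal Poz Kou\v{r}imsk\'a, Lieutier and Wintraecken, supplies its converse, and proves their conjecture for compact Riemannian manifolds. In $\R^n$ we also replace their bound $(1+\sqrt{50})r^2\eps+\bigO(r^3\eps^2)$, valid for $r\eps\le 1/4$, by $\frac{11}{4}r^2\eps$, valid for all $\eps$.
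\end{abstract}

\section{Introduction}

The \emph{medial axis} $\ax(\Su)$ of a closed set $\Su\subseteq\R^n$ consists of the points with more than one closest point in $\Su$. Federer \cite{Federer} showed that its distance to $\Su$, the reach, remains controlled under $C^{1,1}$ diffeomorphisms of the ambient space. Chazal and Soufflet \cite{CS} proved Hausdorff stability of the medial axis itself, for $C^2$ manifolds and $C^2$ diffeomorphisms. Dal Poz Kou\v{r}imsk\'a, Lieutier and Wintraecken \cite{DLW} removed the regularity assumption on the set. For a closed set that includes its bounding sphere, of radius $r$, and a diffeomorphism $F$ equal to the identity outside that sphere, their bound reads
\begin{equation}\label{eq:old}
d_H(\ax(\Su),\ax(F(\Su)))\le(1+\sqrt{50})\,r^2\eps+\bigO(r^3\eps^2)\qquad\text{if } r\eps\le1/4,
\end{equation}
where $\eps$ bounds the Lipschitz constants of $DF$ and $D(F^{-1})$. They expected their hypotheses to be nearly the weakest possible, and conjectured that Lipschitz stability also holds in compact Riemannian manifolds.

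In this paper we find the weakest hypothesis. Let $\Delta_r(F)$ be the supremum of the left-hand side of \eqref{eq:old} over all closed sets $\Su$ such that neither $\Su$ nor $F(\Su)$ misses a ball of radius larger than $r$. Our main result (Theorem~\ref{thm:main}) says that every homeomorphism $F$ satisfies
\[
C^{-1}\min\{1,N(F)\}\le\min\{1,\Delta_r(F)\}\le C\,N(F).
\]
Here $N(F)$ measures the $C^1$ distance from $F$ to the identity together with the \emph{bending} of $F$. For a smooth map of $\R^n$, the bending is governed by the curvature of the images of straight lines. It disregards the acceleration along these images.

\subparagraph{Contribution and related work}
We go beyond earlier work in three ways.

Firstly, our condition on $F$ is both necessary and sufficient. It is strictly weaker than the one in \cite{DLW}: there are maps with arbitrarily small $\Delta_r(F)$ that are not $C^{1,1}$ (Remark~\ref{rem:log}).

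Secondly, in $\R^n$ we prove the bound $\eps_0+3r\eps_1+r^2\beta$, where $\eps_0$, $\eps_1$ and $\beta$ bound the displacement, its derivative and the bending (Theorem~\ref{thm:euclid}). It needs no smallness assumption and has no remainder term, and none of its coefficients can be lowered while the other two are kept. In the setting of \eqref{eq:old} it gives $\frac{11}4r^2\eps$.

Thirdly, we allow curved ambient spaces, which settles the conjecture of \cite{DLW} (Corollary~\ref{cor:conj}). For isotopies our constant is explicit and independent of the dimension and the injectivity radius (Theorem~\ref{thm:flow}). It involves the derivative of the curvature, and this is unavoidable (Remark~\ref{rem:curv}). In the Riemannian setting, Hausdorff \emph{continuity} of the cut locus under $C^2$ perturbations was proved by Albano \cite{Albano} for domains with $C^2$ boundary, by Bhowmick, Itoh and Prasad \cite{BIP} for points, and by Bhowmick \cite{Bhowmick} for submanifolds. These authors also perturb the metric, which we keep fixed. For a fixed smooth submanifold, the distance to the cut locus is a Lipschitz function on the unit normal bundle \cite{IT,LN,CR}. A separate line of work obtains stability by pruning the medial axis \cite{CL,LW}.

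\subparagraph{Motivation}
Ambient maps model the distortion of an image by a lens, which is one of the applications proposed in \cite{DLW}. A two-sided bound identifies what must be known about such a distortion in order to trust the medial axis of every shape in the image. Our proof also shows that it suffices to test the distortion and its inverse on balls.

\subparagraph{Outline}
Section~\ref{sec:prelim} introduces free vectors and bending. Sections~\ref{sec:euclid} and~\ref{sec:riem} give the upper bounds in Euclidean space and in manifolds. Section~\ref{sec:converse} contains the converse and the main theorem. Three technical claims and the calculations for the examples are in the appendices.

\section{Preliminaries: Free vectors, bending, and normal coordinates}\label{sec:prelim}

Throughout, $\M$ is a smooth, connected, complete Riemannian manifold without boundary, of dimension $n\ge2$, and $\Su$ is a closed set with $\emptyset\ne\Su\ne\M$. Balls $B(c,\rho)$ are open, $d_H$ is the Hausdorff distance, $\R_+=[0,\infty)$, and $\hat x=x/|x|$. We call $\Su$ \emph{$r$-dense} if $d(x,\Su)\le r$ for all $x\in\M$. This covers the sets considered in \cite{DLW}: adding the exterior of the bounding sphere makes such a set $r$-dense and does not change its medial axis.

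\subparagraph{The medial axis and free vectors}
The medial axis $\ax(\Su)$ is the set of points joined to $\Su$ by at least two shortest geodesics. In $\R^n$ this is the definition given above.

\begin{definition}[Free and maximal vectors]
Let $p\in\Su$. A vector $v\in T_p\M$ is \emph{free} for $\Su$ if $B(\exp_pv,|v|)\cap\Su=\emptyset$. For $v\neq0$ we set
\[
\tau_\Su(v)=\sup\{t\ge0\mid tv\text{ is free for }\Su\},
\]
and we call $v$ \emph{maximal} if $\tau_\Su(v)=1$.
\end{definition}

The balls $B(\exp_ptv,t|v|)$ increase with $t$, and $tv$ is free exactly when $t\le\tau_\Su(v)$. A free vector satisfies $d(\exp_pv,\Su)=|v|$, so its length is at most $r$ if $\Su$ is $r$-dense. The endpoints of the maximal vectors form the cut locus of $\Su$.

We use the first variation formula in the following form. If $c_s$ and $q_s$ are $C^1$ curves and $\sigma:[0,1]\to\M$ is a geodesic from $c_0$ to $q_0$, then, for $s$ of either sign,
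\begin{equation}\label{eq:firstvar}
d(c_s,q_s)^2\le|\dot\sigma|^2+2s\big(\langle\dot q_0,\dot\sigma(1)\rangle-\langle\dot c_0,\dot\sigma(0)\rangle\big)+o(|s|).
\end{equation}
The next lemma is well known. Its second inclusion, and the proof we give, go back to \cite[Theorem 4.8(6)]{Federer}.

\begin{lemma}\label{lem:max}
We have $\ax(\Su)\subseteq\{\exp_pv\mid p\in\Su,\ v\in T_p\M\text{ maximal}\}\subseteq\overline{\ax(\Su)}$.
\end{lemma}

\begin{proof}
Write a point $c\notin\Su$ as $\exp_pv$ with $v$ free. If $c\in\ax(\Su)$ and $\tau_\Su(v)>1$, then a second shortest geodesic to $c$, followed by the extension of the first, is a shortest path with a corner. This is impossible.

Now suppose $c\notin\overline{\ax(\Su)}$. For $x$ near $c$, the terminal unit velocity of the unique shortest geodesic from $\Su$ to $x$ depends continuously on $x$. By Peano's theorem this vector field has an integral curve $\alpha$ starting at $c$. By \eqref{eq:firstvar}, the Lipschitz function $d(\alpha(s),\Su)$ has derivative $1$ wherever it is differentiable. The geodesic from $p$ to $c$ followed by $\alpha$ is therefore a shortest path from $\Su$. Hence it is a geodesic, and $\tau_\Su(v)>1$.
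\end{proof}

In particular, the medial axis of an $r$-dense set is nonempty.

\subparagraph{Bending}
The Lipschitz constant of $DF$ controls the difference between a chord and its linear approximation. We only need to control the difference between their directions.

\begin{definition}[Bending]
For an injective $C^1$ map $F:U\to\R^n$ on an open set $U\subseteq\R^n$, we let $\bend(F)$ be the least $\beta\in[0,\infty]$ such that
\[
d\big(D_pF(q-p),\ \R_+\,(F(q)-F(p))\big)\le\tfrac12\beta\,|q-p|^2
\]
for every segment $[p,q]\subseteq U$.
\end{definition}

Taylor's formula gives $\bend(F)\le\Lip(DF)$. Projective maps have bending zero.

\subparagraph{Normal coordinates}
We say that $\M$ has \emph{bounded geometry} if its injectivity radius is positive and, in normal coordinates on balls of some fixed radius, the metric, its inverse, and their derivatives of each order are bounded independently of the centre. Examples are $\R^n$ and all compact manifolds.

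Given such an $\M$ and $r>0$, we fix a small $\rho>0$, depending only on $\M$ and $r$. We require $100\rho$ to be less than $1$, $r$ and the radius of the charts, and we impose further smallness conditions at the start of Section~\ref{sec:converse}. In normal coordinates, norms, angles and inner products are the Euclidean ones. Unless we say otherwise, $C$ and the constants in $\bigO(\cdot)$ depend only on $\M$, $r$ and $\rho$.

\begin{definition}[Deviation from the identity]\label{def:N}
Let $F$ be a $C^1$ diffeomorphism of $\M$ that moves no point by more than $\rho$. We let $N(F)$ be the least $\eps\in[0,\infty]$ such that, in normal coordinates about any point and for all $|x|\le\rho/2$, the chord $y=F(x)-F(0)$ satisfies
\begin{equation}\label{eq:N}
|F(0)|\le\eps,\qquad|y-x|\le\eps|x|,\qquad d\big(D_0F(x),\R_+\,y\big)\le\eps|x|^2.
\end{equation}
For all other homeomorphisms we set $N(F)=\infty$.
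\end{definition}

For maps that move no point by more than $\rho$, we write $\|F-\Id\|_{C^{1,1}}$ for the supremum, over all normal charts, of the $C^{1,1}$ norm of $F(x)-x$ on $\{|x|\le\rho\}$. For other maps we set it to $\infty$. Then $N(F)\le\|F-\Id\|_{C^{1,1}}$.

\section{Stability of the medial axis in Euclidean space}\label{sec:euclid}

As in \cite{DLW}, we match a maximal vector $v$ at $p$ with the maximal vector at $F(p)$ in the direction $(D_pF)^{-\tr}v$. We compare their lengths by testing one point of $\Su$ at a time, in the spirit of \cite[Theorem 4.19]{Federer}.

\begin{assumption}\label{ass:euclid}
\leavevmode
\begin{itemize}
\item $F$ is a $C^1$ diffeomorphism of $\R^n$, and both $\Su$ and $F(\Su)$ are $r$-dense.
\item $U$ is an open set containing the closure of $\R^n\setminus\Su$, for instance $U=\R^n$.
\item Both $G=F|_U$ and $G=F^{-1}|_{F(U)}$ satisfy $|G(x)-x|\le\eps_0$, $\|D_xG-\Id\|\le\eps_1$ and $\bend(G)\le\beta$.
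\end{itemize}
\end{assumption}

\begin{theorem}\label{thm:euclid}
Under Assumption~\ref{ass:euclid},
\[
d_H(\ax(\Su),\ax(F(\Su)))\le\eps_0+3r\eps_1+r^2\beta.
\]
\end{theorem}

\begin{proof}
Let $v$ be maximal for $\Su$ at $p$. Then $|v|\le r$ and
\begin{equation}\label{eq:free}
2\langle q-p,v\rangle\le|q-p|^2\qquad\text{for all }q\in\Su.
\end{equation}
Set $p'=F(p)$, $A=D_{p'}(F^{-1})$, $\xi=A^\tr v$ and $\lambda=\tau_{F(\Su)}(\xi)\in[0,\infty)$. For $t$ slightly larger than $\lambda$, the ball $B(p'+t\xi,t|\xi|)$ has its closure in $F(U)$ and contains a point $q'=F(q)$ with $q\in\Su$. Let $h=|q'-p'|>0$. Projecting $A(q'-p')$ onto the ray $\R_+(q-p)$, we write
\[
A(q'-p')=\nu\,(q-p)+e,\qquad 0\le\nu|q-p|\le(1+\eps_1)h,\qquad|e|\le\tfrac12\beta h^2.
\]
Since also $|q-p|\le(1+\eps_1)h$, inequality \eqref{eq:free} gives
\[
h^2/t<2\langle q'-p',\xi\rangle=2\nu\langle q-p,v\rangle+2\langle e,v\rangle\le\big((1+\eps_1)^2+r\beta\big)h^2.
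\]
Letting $t$ decrease to $\lambda$, we find
\begin{equation}\label{eq:lambda}
\lambda\ge\frac1{(1+\eps_1)^2+r\beta}\ge \exp(-2\eps_1-r\beta)\ge1-2\eps_1-r\beta.
\end{equation}
In particular $\lambda>0$, and $v'=\lambda\xi$ is maximal for $F(\Su)$. If $\lambda\le1$, then
\[
|v'-v|\le(1-\lambda)|v|+\lambda|\xi-v|\le3r\eps_1+r^2\beta.
\]
The same construction, applied to $F^{-1}$ and $v'$, returns $v$ and replaces $\lambda$ by $1/\lambda$. So the last estimate also holds if $\lambda\ge1$. We have obtained a bijection between the maximal vectors of the two sets with $|(p+v)-(p'+v')|\le\eps_0+3r\eps_1+r^2\beta$. Lemma~\ref{lem:max} concludes the proof.
\end{proof}

To compare with \eqref{eq:old} we use an inequality of Landau type, proved in Appendix~\ref{app:claims}.

\begin{claim}\label{claim:landau}
If $\varphi:\R^n\to\R^n$ vanishes outside a ball of radius $r$ and $\Lip(D\varphi)\le\eps$, then $|\varphi|\le r^2\eps/4$ and $\|D\varphi\|\le r\eps/2$.
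\end{claim}

\begin{corollary}\label{cor:114}
Let $\Su\subseteq\R^n$ lie in a closed ball of radius $r$ and contain its boundary. Let $F$ be a $C^{1,1}$ diffeomorphism equal to the identity outside this ball, and set $\eps=\max\{\Lip(DF),\Lip(D(F^{-1}))\}$. Then
\[
d_H(\ax(\Su),\ax(F(\Su)))\le\tfrac{11}4\,r^2\eps.
\]
\end{corollary}

\begin{proof}
Add the exterior of the ball to $\Su$. By Claim~\ref{claim:landau}, Theorem~\ref{thm:euclid} applies with $\eps_0=r^2\eps/4$, $\eps_1=r\eps/2$ and $\beta=\eps$.
\end{proof}

\begin{remark}\label{rem:sharp}
None of the coefficients $1,3,1$ in Theorem~\ref{thm:euclid} can be lowered while the other two are kept, even for maps arbitrarily $C^{1,1}$ close to the identity on $U$. The constant in Corollary~\ref{cor:114} cannot be lowered below $1$. See Appendix~\ref{app:examples}.
\end{remark}

\begin{remark}\label{rem:log}
Let $\chi$ be smooth, supported in the unit ball and equal to $1$ near the origin. For small $t>0$, the diffeomorphism
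\[
F_t(x)=\big(1+t\,\chi(x)\,x_1\log|x|\big)\,x
\]
is not $C^{1,1}$. Nevertheless it satisfies the third item of Assumption~\ref{ass:euclid} on $\R^n$ with $\eps_0,\eps_1,\beta=\bigO(t)$; see Appendix~\ref{app:examples}. The logarithm plays the same role as in the classical examples of functions with bounded Laplacian and unbounded Hessian.
\end{remark}

\section{Stability of the medial axis in Riemannian manifolds}\label{sec:riem}

In a manifold, the radius of an empty ball can exceed the injectivity radius, and its centre can be conjugate to the point of contact. We avoid these difficulties by deforming $\Su$ gradually and working in the tangent space at the centre of the ball. We first treat $C^{1,1}$ isotopies, and then reduce general maps to them.

\begin{assumption}\label{ass:flow}
\leavevmode
\begin{itemize}
\item The curvature tensor $R$ of $\M$ satisfies $r^2\|R\|\le\kappa$ and $r^3\|\nabla R\|\le\kappa'$, in the operator norms of multilinear maps.
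\item $X_s$, $0\le s\le1$, is a family of vector fields such that $X_s(x)$ and $\nabla X_s(x)$ are continuous in $(s,x)$.
\item We have $|X_s|\le\eps_0$, $\|\nabla X_s\|\le\eps_1$ and $\Lip(\nabla X_s)\le\eps_2$. The last condition refers to parallel frames along smooth unit speed curves.
\item $F_s$ is the flow of $X_s$, with $F_0=\Id$, and $\Su_s=F_s(\Su)$.
\end{itemize}
\end{assumption}

We set
\[
b=\cosh\sqrt\kappa,\qquad L=b^2(2\eps_1+r\eps_2)+b^3(4\kappa+\kappa')(\eps_0/r+\eps_1).
\]
For $c\in\M$ and $w\in T_c\M$ we write $\sigma_w(t)=\exp_c(tw)$. The following estimate is a computation with Jacobi fields, carried out in Appendix~\ref{app:claims}.

\begin{claim}\label{claim:H}
Fix $s$ and $c$, and define $H(w)=\langle X_s(\sigma_w(1)),\dot\sigma_w(1)\rangle$. On $\{w\in T_c\M\mid|w|\le r\}$ we have $|\nabla H|\le b(\eps_0+r\eps_1)$ and $\Lip(\nabla H)\le L$.
\end{claim}

Given $p\in\Su$ and $0\neq v\in T_p\M$, let $p_s=F_s(p)$ and $\xi_s=(D_pF_s)^{-\tr}v$. The variational equation of the flow gives $\frac{D}{ds}\xi_s=-(\nabla X_s)^\tr\xi_s$. For a positive function $t_s$ we consider
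\[
v_s=t_s\xi_s,\qquad c_s=\exp_{p_s}v_s.
\]
At a given time $s$, we denote by $w_0\in T_{c_s}\M$ the vector with $\sigma_{w_0}(t)=\exp_{p_s}((1-t)v_s)$, and by $H$ the function of Claim~\ref{claim:H} at $c_s$.

\begin{lemma}[Velocity of the centre]\label{lem:velocity}
Suppose that $t_s$ is differentiable at $s$, and set $\ell=-\dot t_s/t_s$. Then
\[
\dot c_s=\nabla H(w_0)+\ell\,w_0,\qquad\tfrac12\tfrac{d}{ds}|v_s|^2=H(w_0)-\langle\dot c_s,w_0\rangle.
\]
\end{lemma}

\begin{proof}
Let $T=\dot\sigma_{w_0}(1)=-v_s$. Varying $s$ produces a Jacobi field $W$ along $\sigma_{w_0}$ with
\[
W(0)=\dot c_s,\qquad W(1)=X_s(p_s),\qquad W'(1)=-\tfrac D{ds}v_s=-(\nabla X_s)^\tr T-\ell\,T.
\]
Let $J$ be the Jacobi field with $J(0)=0$ and $J'(0)=e$. The quantity $\langle W,J'\rangle-\langle W',J\rangle$ is constant. Evaluating it at both ends and using the Gauss lemma gives
\[
\langle\dot c_s,e\rangle=\langle X_s,J'(1)\rangle+\langle\nabla_{J(1)}X_s,T\rangle+\ell\langle T,J(1)\rangle=\langle\nabla H(w_0),e\rangle+\ell\langle w_0,e\rangle.
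\]
The second identity holds because $\langle W,\dot\sigma_{w_0}\rangle$ is an affine function on $[0,1]$ with slope $\frac12\frac d{ds}|v_s|^2$.
\end{proof}

The key observation is that a ball which shrinks at rate $L$ stays empty. No density of $\Su$ is needed for this.

\begin{lemma}[Transport of free vectors]\label{lem:transport}
If $v$ is free for $\Su$ and $|v|\le r$, then $e^{-Ls}\xi_s$ is free for $\Su_s$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Take $t_s=e^{-Ls}$. Because $L\ge\eps_1$, we have $|v_s|\le r$. Since $p_s\in\Su_s$, the Lipschitz function
\[
f(s)=|v_s|^2-d(c_s,\Su_s)^2
\]
is nonnegative, and $f(0)=0$. It suffices to show that $\dot f(s)\le0$ whenever the derivative exists.

At such an $s$, choose $w\in T_{c_s}\M$ with $|w|=d(c_s,\Su_s)\le|w_0|$ and $\sigma_w(1)\in\Su_s$. Let the point $\sigma_w(1)$ move with the flow. Then \eqref{eq:firstvar} bounds $d(c_{s'},\Su_{s'})^2$ from above for $s'$ on both sides of $s$, with equality at $s'=s$. Hence $\frac12\frac d{ds}d(c_s,\Su_s)^2=H(w)-\langle\dot c_s,w\rangle$. Lemma~\ref{lem:velocity} and Claim~\ref{claim:H} now yield
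\begin{align*}
\tfrac12\dot f(s)&=-\big(H(w)-H(w_0)-\langle\nabla H(w_0),w-w_0\rangle\big)+L\langle w_0,w-w_0\rangle\\
&\le\tfrac L2|w-w_0|^2+L\langle w_0,w-w_0\rangle=\tfrac L2\big(|w|^2-|w_0|^2\big)\le0.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{thm:flow}
Under Assumption~\ref{ass:flow}, if every $\Su_s$ is $r$-dense, then
\[
d_H(\ax(\Su),\ax(F_1(\Su)))\le\cosh^3(\sqrt\kappa)\,(1+4\kappa+\kappa')\,(\eps_0+3r\eps_1+r^2\eps_2).
\]
\end{theorem}

\begin{proof}
Let $v$ be maximal for $\Su$ and take $t_s=\tau_{\Su_s}(\xi_s)$. Applying Lemma~\ref{lem:transport} on subintervals, forwards and backwards in time, gives $t_{s'}\ge e^{-L|s'-s|}t_s$. So $t_s$ is positive and $\log t_s$ is $L$-Lipschitz. By Lemma~\ref{lem:velocity}, the Lipschitz curve $c_s$ has speed at most $b(\eps_0+r\eps_1)+rL$, which does not exceed the stated bound. It ends at the endpoint of a maximal vector for $\Su_1$. We conclude by reversing time and using Lemma~\ref{lem:max}.
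\end{proof}

\begin{remark}\label{rem:curv}
The linear growth in $\kappa'$ is optimal. Appendix~\ref{app:examples} describes smooth tori of bounded diameter, with $\kappa=\bigO(1)$ and $\kappa'=\bigO(1/\delta)$, on which an isotopy with $\eps_0,\eps_1,\eps_2=\bigO(\delta)$ moves a medial axis by at least $5$. Here the implied constants are absolute and $\delta\to0$. Thus bounds on the sectional curvature and the diameter alone do not give a uniform modulus of continuity.
\end{remark}

A map with small $N(F)$ need not be $C^{1,1}$, so Theorem~\ref{thm:flow} does not apply to it. However, a vector at $p$ is free for $\Su$ exactly when it is free for every subset $\{p,q\}$ of $\Su$. We may therefore use a different isotopy for each $q$.

\begin{lemma}[Interpolation at two points]\label{lem:interp}
Let $\M$ have bounded geometry and let $\eps=N(F)$ be sufficiently small. For all $p,q\in\M$ there are a number $\mu=1+\bigO(\eps)$ and a smooth isotopy $\Phi_s$, satisfying Assumption~\ref{ass:flow} with $\eps_0,\eps_1,\eps_2=\bigO(\eps)$, such that
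\[
\Phi_1(p)=F(p),\qquad\Phi_1(q)=F(q),\qquad D_p\Phi_1=\mu\,D_pF.
\]
\end{lemma}

\begin{proof}
We use normal coordinates about $p$. By \eqref{eq:N}, $A=D_0F$ satisfies $\|A-\Id\|\le\eps$. Fix a smooth function $\chi$ supported in $\{|x|<\rho\}$ and equal to $1$ on $\{|x|\le\rho/2\}$.

Suppose first that $0<|q|\le\rho/2$, and let $y=F(q)-F(0)$. By \eqref{eq:N} there is a $\nu\ge0$ with $|Aq-\nu y|\le\eps|q|^2$. Both $Aq$ and $y$ lie within $\eps|q|$ of $q$, so $\nu=1+\bigO(\eps)$. With $\mu=1/\nu$ we get $y=\mu Aq+|q|^2z$, where $|z|=\bigO(\eps)$. If $q=p$ we take $\mu=1$ and $z=0$. In both cases we define
\[
\psi(x)=\chi(x)\big(F(0)+(\mu A-\Id)x+|x|^2z\big),\qquad\Phi_s(x)=x+s\psi(x).
\]
The map $\psi$ is $\bigO(\eps)$ in $C^2$. Hence $\Phi_s$ is an isotopy, and its velocity field $\psi\circ\Phi_s^{-1}$ is $\bigO(\eps)$ in $C^2$ as well.

If $d(p,q)>\rho/2$, we take $\mu=1$ and $\psi(x)=\chi(5x)(F(0)+(A-\Id)x)$, and we make the same construction in normal coordinates about $q$. The two supports are disjoint.
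\end{proof}

\begin{theorem}\label{thm:upper}
Let $\M$ have bounded geometry and let $N(F)$ be sufficiently small. If $\Su$ and $F(\Su)$ are $r$-dense, then $d_H(\ax(\Su),\ax(F(\Su)))\le C\,N(F)$.
\end{theorem}

\begin{proof}
Let $\eps=N(F)$, $p\in\Su$, $0\ne v\in T_p\M$ and $\xi=(D_pF)^{-\tr}v$. Suppose that $tv$ is free for $\Su$, and let $q\in\Su$. Lemma~\ref{lem:transport}, applied to $\{p,q\}$ and the isotopy of Lemma~\ref{lem:interp}, shows that $e^{-L}\mu^{-1}t\xi$ is free for $\{F(p),F(q)\}$. Here $e^{-L}\mu^{-1}\ge e^{-C\eps}$, with $C$ independent of $q$. Hence $e^{-C\eps}t\xi$ is free for $F(\Su)$. Running the same isotopies backwards gives the reverse implication, so
\[
e^{-C\eps}\tau_\Su(v)\le\tau_{F(\Su)}(\xi)\le e^{C\eps}\tau_\Su(v).
\]
Thus $v\mapsto\tau_{F(\Su)}(\xi)\,\xi$ is a bijection between the maximal vectors of the two sets. In normal coordinates about $p$ it changes both the base point and the vector by $\bigO(\eps)$. Since the curvature is bounded, the exponential map is Lipschitz on tangent vectors of bounded length. Lemma~\ref{lem:max} concludes the proof.
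\end{proof}

\begin{corollary}[The conjecture of \cite{DLW}]\label{cor:conj}
Every smooth compact Riemannian manifold $\M$ has a constant $C$ such that, for all closed sets $\Su$ and all $C^{1,1}$ diffeomorphisms $F$,
\[
d_H(\ax(\Su),\ax(F(\Su)))\le C\,N(F)\le C\,\|F-\Id\|_{C^{1,1}}.
\]
\end{corollary}

\begin{proof}
Let $r$ be the diameter of $\M$, so that every $\Su$ is $r$-dense. If $N(F)$ is small, apply Theorem~\ref{thm:upper}. Otherwise use that the left-hand side is at most $r$.
\end{proof}

\section{Quantifying homeomorphisms by their effect on medial axes}\label{sec:converse}

For a homeomorphism $F$ of $\M$ we define
\[
\Delta_r(F)=\sup\big\{d_H(\ax(\Su),\ax(F(\Su)))\ \big|\ \Su\text{ and }F(\Su)\text{ are $r$-dense}\big\}.
\]
Note that $\Delta_r(F^{-1})=\Delta_r(F)$. In this section we show that $\Delta_r(F)$ controls $N(F)$. The plan is to trap the image of a ball between two nearly equal tangent balls, and then to read off how $F$ acts on directions, on lengths, and finally on straightness.

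\subparagraph{Balls in coordinates}
Let $\M$ have bounded geometry. We fix one normal chart; no constant will depend on its centre. For $|a|,|v|\le4\rho$, let $v^\sharp\in T_a\M$ be the vector that is dual, in the Riemannian metric, to the linear form $\langle v,\cdot\rangle$. We write $c=\exp_av^\sharp$ and $\B(a,v)=B(c,d(c,a))$. Taylor's formula with integral remainder gives, for $|x|\le10\rho$,
\[
d(c,a+x)^2-d(c,a)^2=Q(a,v,x)-2\langle v,x\rangle,\qquad Q(a,v,x)=\langle P(a,v,x)\,x,x\rangle.
\]
The symmetric matrix $P$ is a uniformly Lipschitz function of $(a,v,x)$, and $P(0,0,0)=\Id$. Moreover, $v$ is a uniformly Lipschitz function of $(a,c)$. We take $\rho$ so small that $\frac12\Id\le P\le2\,\Id$, and that Riemannian and Euclidean distances on $\{|x|\le 20\rho\}$ differ by a factor of at most $1.01$. Then
\begin{equation}\label{eq:ball}
\B(a,v)=\{a+x\mid|x|<10\rho,\ 2\langle v,x\rangle>Q(a,v,x)\},
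\end{equation}
with equality in place of the second inequality on the boundary of the ball. So $\B(a,v)$ lies in the half-space $\langle v,x\rangle>0$ and contains an initial piece of every ray from $a$ into that half-space. For nonzero $v$ and $w$ it follows that $\B(a,v)$ and $\B(a,w)$ are disjoint exactly when $\hat w=-\hat v$, and that they are nested only if $\hat w=\hat v$.

\begin{assumption}\label{ass:conv}
$F$ is a homeomorphism of $\M$, and $\Delta=\Delta_r(F)$ is smaller than a suitable constant depending only on $\M$, $r$ and $\rho$. For given $a$ and $x$ we write $a'=F(a)$ and $y=F(a+x)-F(a)$.
\end{assumption}

\begin{lemma}[Images of balls]\label{lem:sandwich}
Under Assumption~\ref{ass:conv}, $F$ moves no point by more than $\Delta$. For all $|a|\le2\rho$ and every unit vector $u$ there is a unit vector $u'$ with $|u'-u|\le C\Delta$ and
\begin{equation}\label{eq:sandwich}
\B(a',(\rho-C\Delta)u')\subseteq F(\B(a,\rho u))\subseteq\B(a',(\rho+C\Delta)u').
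\end{equation}
\end{lemma}

\begin{proof}
We test $F$ on the sets $\Su=\M\setminus B(c,\eta)$ with $\eta\le3\rho$, for which $\ax(\Su)=\{c\}$. For very small $\eta$, the set $F(\Su)$ is $r$-dense by continuity, and its medial axis is a nonempty subset of $F(B(c,\eta))$. Letting $\eta\to0$ gives $d(c,F(c))\le\Delta$. Consequently $F(B(c,\eta))\subseteq B(c,4\rho)$, and $F(\Su)$ is $r$-dense for all $\eta\le3\rho$.

Next let $B(c,\eta)=\B(a,v)$, where $|a|\le3\rho$ and $\rho/4\le|v|\le2\rho$. Given $z\in F(\B(a,v))$, extend a shortest geodesic from $F(\Su)$ to $z$ as long as it remains shortest. By Lemma~\ref{lem:max} it ends at a point $c_z\in\overline{\ax(F(\Su))}$. This point satisfies $d(c_z,c)\le\Delta$ and $d(c_z,z)\le d(c_z,F(\Su))$. Letting $z\to a'$, we find a point $c'$ with $d(c',c)\le\Delta$ and $d(c',a')\le d(c',F(\Su))$. In other words, there is a vector $v'$ such that
\begin{equation}\label{eq:inner}
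|v'-v|\le C\Delta,\qquad\B(a',v')\subseteq F(\B(a,v)).
\end{equation}
Let $u=\hat v$. The balls $\B(a,v)$ and $\B(a,-\rho u)$ are disjoint, so $v'$ is opposite to any vector that \eqref{eq:inner} associates with $-\rho u$. Hence the direction $u'$ of $v'$ depends only on $a$ and $u$. The choice $v=\rho u$ gives $|u'-u|\le C\Delta$ and the first inclusion in \eqref{eq:sandwich}.

If $|a|\le2\rho$, all of this also applies to $F^{-1}$ at $a'$. The vector $w$ associated with $\frac\rho2u'$ satisfies
\[
\B(a,w)\subseteq F^{-1}\big(\B(a',\tfrac\rho2u')\big)\subseteq\B(a,\rho u).
\]
So $F^{-1}$ associates the direction $u$ with the direction $u'$. The vector associated with $(\rho+C\Delta)u'$ therefore has direction $u$ and length at least $\rho$. This gives the second inclusion.
\end{proof}

We need two more tools. The first says that a map which nearly preserves directions is nearly a homothety at each scale. It is an elementary relative of Kovalev's theorem that $\delta$-monotone maps are quasisymmetric \cite{Kovalev}, and we prove it in Appendix~\ref{app:claims}.

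\begin{claim}\label{claim:triangle}
Let $\Gamma:\{x\in\R^n\mid|x|\le h\}\to\R^n$ be injective with $\Gamma(0)=0$. Suppose that $\angle(\Gamma(x)-\Gamma(\tilde x),x-\tilde x)\le\theta\le1/100$ whenever $x\ne\tilde x$. Then $m(x)=|\Gamma(x)|/|x|$ satisfies $m(x)\le(1+C\theta)\,m(\tilde x)$ whenever $h/2\le|x|,|\tilde x|\le h$, with an absolute constant $C$.
\end{claim}

The second is the classical regularity theory of quasiconformal maps.

\begin{theorem}[{\cite[Sections 31--34]{Vaisala}}]\label{thm:qc}
Let $F$ be a homeomorphism between domains in $\R^n$, $n\ge2$, such that
\[
\limsup_{h\to0}\frac{\max_{|x|=h}|F(a+x)-F(a)|}{\min_{|x|=h}|F(a+x)-F(a)|}
\]
is a bounded function of $a$. Then $F$ belongs to $W^{1,n}_{\mathrm{loc}}$, and at almost every point it is differentiable with an invertible derivative.
\end{theorem}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
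Let $\M$ be a manifold of bounded geometry and dimension $n\ge2$, and let $r>0$. There is a constant $C$ such that every homeomorphism $F$ of $\M$ satisfies
\[
C^{-1}\min\{1,N(F)\}\le\min\{1,\Delta_r(F)\}\le C\,N(F).
\]
In particular, a homeomorphism with sufficiently small $\Delta_r(F)$ is a $C^1$ diffeomorphism.
\end{theorem}

\begin{proof}
The second inequality follows from Theorem~\ref{thm:upper}. For the first, it suffices to show that $N(F)\le C\Delta$ under Assumption~\ref{ass:conv}. Throughout, $|a|<2\rho$ and $0<|x|\le\rho/2$.

\medskip\noindent\emph{Step 1: Directions.}
If $u\perp x$ is a unit vector, then $a+x\notin\B(a,\rho u)$. By \eqref{eq:sandwich}, $a'+y\notin\B(a',\frac\rho2u')$, so $\rho\langle u',y\rangle\le2|y|^2$ by \eqref{eq:ball}. Hence the component of $\hat y$ orthogonal to $x$ has length at most $C(\Delta+|y|)$. If instead $u=\hat x$, then $a+x\in\B(a,\rho u)$, so $\langle u',y\rangle>0$ and $\langle\hat x,\hat y\rangle\ge-C\Delta$. Together these give
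\begin{equation}\label{eq:dir}
\angle(x,y)\le C(\Delta+|y|).
\end{equation}
By continuity of $F$, Claim~\ref{claim:triangle} applies on all small balls about $a$. So $F$ satisfies the hypothesis of Theorem~\ref{thm:qc} on $\{|a|<2\rho\}$.

\medskip\noindent\emph{Step 2: An identity on spheres.}
Let $F$ be differentiable at $a$, with invertible derivative $A$. By \eqref{eq:dir}, $A$ turns every vector by at most $C\Delta$. Claim~\ref{claim:triangle} then gives a number $\lambda>0$ with
\[
\|A-\lambda\,\Id\|\le C\Delta\lambda.
\]
By the second inclusion in \eqref{eq:sandwich}, $\langle u,e\rangle>0$ implies $\langle u',Ae\rangle\ge0$. So $A^\tr u'$ is a positive multiple of $u$, and the factor is $|A^\tr u'|=\lambda(1+\bigO(\Delta))$.

Suppose that $a+x$ lies on the boundary of $\B(a,\rho u)$, that is, $2\rho\langle u,x\rangle=Q(a,\rho u,x)$. Then $a'+y$ lies outside the inner ball of \eqref{eq:sandwich} and in the closure of the outer one. Because $P$ is Lipschitz and bounded below, \eqref{eq:ball} gives $2\rho\langle u',y\rangle=(1+\bigO(\Delta))\,Q(a,\rho u,y)$. Writing $z=A^{-1}y$ and using $\langle u',y\rangle=\langle A^\tr u',z\rangle$, we obtain
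\begin{equation}\label{eq:key}
\langle u,z\rangle=\frac{1+\bigO(\Delta)}{\lambda}\ \frac{Q(a,\rho u,y)}{Q(a,\rho u,x)}\ \langle u,x\rangle.
\end{equation}

For a given $x$ there are many such $u$. Let $e\perp x$ be a unit vector. The function $u\mapsto2\rho\langle u,x\rangle-Q(a,\rho u,x)$ is positive at $\hat x$ and negative at $\pm e$. It therefore vanishes at two unit vectors
\begin{equation}\label{eq:upm}
u_\pm=\alpha_\pm\hat x\pm\gamma_\pm e,\qquad0<\alpha_\pm\le|x|/\rho\le\tfrac12,\qquad\gamma_\pm\ge\tfrac12,
\end{equation}
where the bound on $\alpha_\pm$ comes from $Q\le2|x|^2$.

\medskip\noindent\emph{Step 3: Lengths.}
Keep $a$ as in Step 2 and let $x\to0$. Then $y=Ax+o(|x|)$, so the quotient of the two values of $Q$ in \eqref{eq:key} is $\lambda^2(1+\bigO(\Delta))+o(1)$. Hence
\[
\langle u_\pm,z\rangle=\big(\lambda(1+\bigO(\Delta))+o(1)\big)\langle u_\pm,x\rangle.
\]
The numbers $\langle u_\pm,x\rangle$ are positive, and by \eqref{eq:upm} the vector $x$ is a linear combination of $u_+$ and $u_-$ with positive coefficients. It follows that $\langle x,z\rangle=(\lambda(1+\bigO(\Delta))+o(1))|x|^2$. Since $z=x+o(|x|)$, we conclude that $\lambda=1+\bigO(\Delta)$.

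Thus $\|DF-\Id\|\le C\Delta$ almost everywhere. As $F\in W^{1,n}_{\mathrm{loc}}$, this implies
\begin{equation}\label{eq:lip}
\Lip(F-\Id)\le C\Delta\qquad\text{on }\{|a|<2\rho\}.
\end{equation}

\medskip\noindent\emph{Step 4: Bending.}
Let $a$ be as in Step 2 with $|a|<\rho$, and let $0<|x|\le\rho/2$ be arbitrary again. By \eqref{eq:lip}, both $y$ and $z$ lie within $C\Delta|x|$ of $x$. The factor in front of $\langle u,x\rangle$ in \eqref{eq:key} is therefore $1+\bigO(\Delta)$, and
\[
|\langle u_+,z-x\rangle|\le C\Delta\,\alpha_+|x|\le C\Delta|x|^2.
\]
Consequently
\[
\gamma_+|\langle e,z\rangle|\le|\langle u_+,z-x\rangle|+\alpha_+|z-x|\le C\Delta|x|^2.
\]
This holds for every unit vector $e\perp x$, so $\angle(z,x)\le C\Delta|x|$. Applying $A_a:=A$ gives
\begin{equation}\label{eq:bend}
\|A_a-\Id\|\le C\Delta,\qquad\angle\big(F(a+x)-F(a),\,A_ax\big)\le C\Delta|x|\quad\text{for }0<|x|\le\rho/2.
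\end{equation}
The points $a$ considered so far are dense. Passing to limits of subsequences, we find a matrix $A_a$ satisfying \eqref{eq:bend} for every $|a|<\rho$.

\medskip\noindent\emph{Step 5: Differentiability everywhere.}
Let $|a|<\rho/2$ and let $h>0$ be small. Take distinct points $a_1,a_2$ within $h$ of $a$, and let $e$ be the direction of $a_2-a_1$. Consecutive vectors in the list
\[
F(a_2)-F(a_1),\quad A_{a_1}e,\quad F(a_1+\sqrt h\,e)-F(a_1),\quad F(a+\sqrt h\,e)-F(a),\quad A_ae
\]
make an angle $\bigO(\sqrt h)$. For the third and fourth this follows from \eqref{eq:lip}, since they differ by $\bigO(h)$ and have length at least $\sqrt h/2$. For the other pairs it follows from \eqref{eq:bend}.

So $\Gamma(x)=A_a^{-1}(F(a+x)-F(a))$ satisfies the hypothesis of Claim~\ref{claim:triangle} with $\theta=C\sqrt h$, for all small $h$. Moreover $1/2\le m\le2$ by \eqref{eq:lip}. Summing the oscillations of $m$ over dyadic shells, we find a number $m_a\in[1/2,2]$ with $m(x)=m_a+\bigO(|x|^{1/2})$. Therefore
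\[
F(a+x)=F(a)+m_aA_ax+\bigO(|x|^{3/2}),
\]
uniformly in $a$. Thus $D_aF=m_aA_a$ exists, and it is continuous in $a$ as a uniform limit of difference quotients. It is invertible by \eqref{eq:lip}.

The centre of the chart was arbitrary, so $F$ is a $C^1$ diffeomorphism. Lemma~\ref{lem:sandwich}, \eqref{eq:lip} and \eqref{eq:bend}, taken at $a=0$, give the three inequalities \eqref{eq:N} with $\eps=C\Delta$.
\end{proof}

\begin{remark}
The assumption $n\ge2$ is needed. On the line, the medial axis consists of the midpoints of the gaps of $\Su$, and these are stable under every homeomorphism that is uniformly close to the identity.
\end{remark}

\section{Conclusion and future work}

We have characterized, up to a constant factor, how far an ambient homeomorphism near the identity can move a medial axis. The answer is the same in Euclidean space and in compact manifolds. Beyond the first derivative, it involves only the bending of geodesics.

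Two questions about constants remain open. The best constant in Corollary~\ref{cor:114} lies between $1$ and $11/4$, and we have not determined it. We also do not know whether the constant in Theorem~\ref{thm:upper} can be made independent of the injectivity radius, as it is for isotopies in Theorem~\ref{thm:flow}. This would first require a definition of $N(F)$ that does not use normal charts.

\appendix

\section{Proofs of the claims}\label{app:claims}

\begin{proof}[Proof of Claim~\ref{claim:landau}]
We normalize $r=\eps=1$, restrict $\varphi$ to a line, and take the inner product with a unit vector. This gives a function $f$ that vanishes outside $[0,2]$ and has a $1$-Lipschitz derivative. We use the following fact: a $1$-Lipschitz function that is nonnegative at both ends of an interval of length $\ell$ has integral at least $-\ell^2/4$ over it.

At a maximum of $|f|$ we have $f'=0$, and one end of $[0,2]$ is at distance at most $1$. Applying the fact to $\pm f'$ gives $|f|\le1/4$.

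Next suppose that $f'(t_0)=k>0$. Then $[t_0-k,t_0+k]\subseteq[0,2]$. On this interval $f'$ is nonnegative and has integral at least $k^2$. The two remaining intervals have total length $2-2k$, so they contribute at least $-(1-k)^2$. The total integral is zero, whence $k\le1/2$. The same argument applies to $-f$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:H}]
We rescale the metric so that $r=1$, and write $X=X_s$. For a unit vector $e$, consider the geodesics $\sigma_{w+he}$ with $|w+he|\le1$. Let $T$ be their velocity and $J$ their variation field with respect to $h$. A prime denotes the covariant derivative along the geodesics, and $D_h$ the one in the direction of $h$. We have $J''=R(T,J)T$, $J(0)=0$ and $J'(0)=e$. Comparison with the scalar equation $j''=\kappa j$ gives $|J|,|J'|\le b$ on $[0,1]$. Evaluating at the endpoint,
\[
\partial_hH=\langle\nabla_JX,T\rangle+\langle X,J'\rangle,
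\]
so $|\nabla H|\le b(\eps_0+\eps_1)$.

Set $Y=D_hJ$ and $Z=D_hJ'$. Both vanish at $0$. Commuting derivatives and using $D_hT=J'$ gives
\begin{align*}
Y'&=Z+R(T,J)J,\\
Z'&=R(T,Y)T+(\nabla_JR)(T,J)T+R(J',J)T+2R(T,J)J'.
\end{align*}
Hence $|Y'|\le|Z|+E_1$ and $|Z'|\le\kappa|Y|+E_2$, where $E_1=\kappa b^2$ and $E_2=(3\kappa+\kappa')b^2$. With $k=\sqrt\kappa$, comparison with the corresponding scalar system yields
\[
|Y(1)|\le E_1\frac{\sinh k}k+E_2\frac{\cosh k-1}{k^2},\qquad|Z(1)|\le E_1(\cosh k-1)+E_2\frac{\sinh k}k,
\]
where we take limits if $k=0$. Both bounds are at most $b(E_1+E_2)=b^3(4\kappa+\kappa')$. Finally, $\partial_hH$ is Lipschitz in $h$, and almost everywhere
\[
\partial_h^2H=\langle(D_h\nabla X)J,T\rangle+\langle\nabla_YX,T\rangle+2\langle\nabla_JX,J'\rangle+\langle X,Z\rangle.
\]
Its absolute value is at most $b^2\eps_2+2b^2\eps_1+b^3(4\kappa+\kappa')(\eps_0+\eps_1)=L$.
\end{proof}

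\begin{proof}[Proof of Claim~\ref{claim:triangle}]
Suppose first that $\pi/4\le\angle(x,\tilde x)\le3\pi/4$. By the law of sines, every angle of the triangle $0,x,\tilde x$ has sine at least $1/6$. The corresponding angles of the triangle $0,\Gamma(x),\Gamma(\tilde x)$ differ from them by at most $2\theta\le1/50$. Using the law of sines again, the ratios $|\Gamma(x)|/|\Gamma(\tilde x)|$ and $|x|/|\tilde x|$ agree up to a factor $1+C\theta$.

In general, since $n\ge2$, there is a vector of length $h$ whose angles with both $x$ and $\tilde x$ lie in $[\pi/4,3\pi/4]$. One can take a bisector of the larger angle between the lines $\R x$ and $\R\tilde x$. We apply the first case twice.
\end{proof}

\section{The calculations for the examples}\label{app:examples}

\subparagraph{Remark~\ref{rem:sharp}}
We take $r=1$ and let $t>0$ be small. First let $\Su=\R^n\setminus B(0,1)$, so that $\ax(\Su)=\{0\}$. Translations show that the coefficient of $\eps_0$ cannot be lowered.

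For the coefficient $3$, take $F=\operatorname{diag}(1+t,1-t,1,\dots,1)$ and $U=B(0,1+t)$. Then $\eps_0$ and $\eps_1$ equal $t+\bigO(t^2)$, and $\beta=0$. The smallest radius of curvature of the image ellipsoid at $(1+t)e_1$ is $(1-t)^2/(1+t)$. The maximal vector at this point is no longer than that, so by Lemma~\ref{lem:max} the Hausdorff distance is at least $4t/(1+t)=\eps_0+3\eps_1+\bigO(t^2)$.

For the last coefficient, let $\psi(s)$ equal $1-s^2/2$ on $[0,1]$, $(2-s)^2/2$ on $[1,2]$, and $0$ for $s\ge2$. The gradient of $\psi(|x|)$ is $1$-Lipschitz. For small $\eta>0$ we set
\[
\Su=\R^n\setminus B(0,1-2\eta),\qquad p=(1-2\eta)e_1,\qquad F(x)=x+t\eta^2\psi(|x-p|/\eta)\,e_1.
\]
The map $F$ is the identity outside the unit ball. As $\eta\to0$, both $\eps_0$ and $\eps_1$ tend to $0$, and $\Lip(DF)$ and $\Lip(D(F^{-1}))$ are at most $t+o(1)$. At $F(p)$ the boundary of $F(\Su)$ is smooth, orthogonal to $e_1$, and has principal curvatures $(1-2\eta)^{-1}+t$. The Hausdorff distance is therefore at least $t/(1+t)-o(1)$. Letting $t\to0$ proves the statement about Theorem~\ref{thm:euclid}. Intersecting $\Su$ with the closed unit ball proves the one about Corollary~\ref{cor:114}.

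\subparagraph{Remark~\ref{rem:log}}
Here constants depend only on $\chi$. Write $g(x)=\chi(x)x_1\log|x|$. The map $x\mapsto g(x)x$ is $C^1$ with compact support, so $F_t$ is a $C^1$ diffeomorphism with $\eps_0,\eps_1=\bigO(t)$. On the first coordinate axis it equals $x_1+tx_1^2\log|x_1|$ near $0$, so it is not $C^{1,1}$.

Let $x=p+se$ be a unit speed line that misses the origin, and $\gamma(s)=F_t(p+se)$. With primes denoting derivatives in $s$, we have $\gamma'=(1+tg)e+tg'x$ and $\gamma''=2tg'e+tg''x$. Hence
\[
\gamma'\wedge\gamma''=\big(t(1+tg)g''-2t^2(g')^2\big)\,e\wedge x.
\]
This is $\bigO(t)$, because $|g'|\le C(1+|\log|x||)$ and $|g''|\le C/|x|$, and both vanish outside the unit ball. So the unit tangent of $\gamma$ is $Ct$-Lipschitz. A chord is an integral of tangent vectors, and therefore
\[
\angle\big(F_t(q)-F_t(p),\,D_pF_t(q-p)\big)\le Ct\,|q-p|.
\]
By continuity this also holds on lines through the origin. Applying $(D_pF_t)^{-1}$ to both vectors gives the same estimate for $F_t^{-1}$. Thus $\beta=\bigO(t)$.

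\subparagraph{Remark~\ref{rem:curv}}
Let $1/\delta$ be a large integer. We equip $\M=\R^2/(100\pi\mathbb Z)^2$ with the metric
\[
\big(1+\delta^2\cos(y/\delta)\big)\,(dx^2+dy^2),
\]
and take $r=1000$, which exceeds the diameter. The derivatives of the metric of order at most two are bounded independently of $\delta$, and those of order three are $\bigO(1/\delta)$. So $\kappa=\bigO(1)$ and $\kappa'=\bigO(1/\delta)$. With $\alpha=\sqrt{1-2\delta^2}$, the function
\[
V(x,y)=\alpha x+\delta\int_0^y\sqrt{2+\cos(t/\delta)}\,dt
\]
has a gradient of Riemannian length $1$ on $B(0,30)$. Let $\Su$ be the complement of $B(0,20)\cap\{V>0\}$.

For $z\in B(0,10)\setminus\Su$, the gradient line of $V$ leads from $z$ down to $\Su$ and has length $V(z)<10$. Any path from $z$ to $\Su$ of length less than $10$ ends in $\{V\le0\}$. Its length is thus at least $V(z)$, with equality only for the gradient line. Hence $\ax(\Su)$ misses $B(0,10)$.

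Now let $X=\theta\sin(y)\,\partial_x$ with $\theta=\sqrt3\,\delta/\alpha$. Then $\eps_0,\eps_1,\eps_2=\bigO(\delta)$ and $F_1(x,y)=(x+\theta\sin y,y)$. At the origin, the boundary of $F_1(\Su)$ is smooth and orthogonal to the geodesic $y=0$, so small positive multiples of $\partial_x$ are free. Along this geodesic the Gauss curvature is $\frac12(1+\delta^2)^{-2}$. It therefore reaches a point conjugate to the origin at distance $\pi\sqrt2\,(1+\delta^2)<5$, and is not shortest beyond that point. By Lemma~\ref{lem:max}, $\overline{\ax(F_1(\Su))}$ meets $B(0,5)$. The two medial axes are thus at Hausdorff distance at least $5$.

\end{document}
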